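# A short proof of the Banach-range bounds for the bilinear Hilbert transform along non-flat curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of V. Lie's bounds for the bilinear Hilbert transform along non-flat curves, using only textbook harmonic analysis. One application of Cauchy–Schwarz reduces the oscillatory estimate to the Fourier decay of a measure on a plane curve. We also show that the endpoint $q=\infty$ of the published theorem is false, even for the parabola, and we determine exactly when it holds. For $q<\infty$, one exceptional family of log-periodic curves is not covered.

## 1. Introduction

For Schwartz functions $f,g$ let
$$H(f,g)(x)=\mathrm{p.v.}\int_{\mathbb R} f(x-t)\,g(x+\gamma(t))\,\frac{dt}{t}.$$
The Main Theorem of [L2] states that, for $\gamma$ in the class $\mathcal{NF}^C=\mathcal{NF}+\text{constants}$,
$$\|H(f,g)\|_r\lesssim\|f\|_p\|g\|_q,\qquad \frac1p+\frac1q=\frac1r\le 1,\quad 1<p<\infty,\quad 1<q\le\infty. \tag{1}$$
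Adding a constant to $\gamma$ only translates $g$, so we take $\gamma\in\mathcal{NF}$.

### The class and the result

A curve has two *ends*: $0$, where $j\to+\infty$, and $\infty$, where $j\to-\infty$. Put
$$d_j=2^{-j}\gamma'(2^{-j}),\qquad \gamma_j(t)=\gamma(2^{-j}t)/d_j,\qquad I=\{\tfrac14\le|t|\le4\}.$$
From the definition of $\mathcal{NF}$ we use only that $\gamma\in C(\mathbb R\setminus\{0\})$ and that the following hold at each end.

* **(N1)** Near the end, $\gamma$ is $C^3$ and $\gamma'\neq0$. The $\gamma_j$ converge in $C^3(I)$ to a function $Q$.
* **(N2)** On $I$ we have $Q''\ne0$ and $w'\ne0$, where $w=Q'/Q''$.

In [L2] the last condition is stated through the inverse $\mathsf r$ of $Q'$, taken on each half of $I$. It bounds the difference quotients of $s\,\mathsf r'(s)=w(\mathsf r(s))$ from below, which gives $w'\neq0$.

We check in §4 that each end is either *horizontal* ($\gamma'\to0$) or *vertical* ($|\gamma'|\to\infty$).

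**Theorem.** *Let $\gamma\in\mathcal{NF}^C$, and let $p,q,r$ be as in (1).*

*(a) Let $q<\infty$. If the end $0$ is vertical, assume that at this end*
$$w'(t)\neq-1\quad\text{for all }t\in I. \tag{$*$}$$
*Then (1) holds.*

*(b) Let $q=\infty$. Then (1) holds if and only if both ends are horizontal.*

This differs from the statement in [L2] in two ways.

**The endpoint $q=\infty$ has to be corrected.** Take $\gamma(t)=t^2$, $f\in C_c^\infty(\mathbb R)$ and $g\in C_c^\infty(0,\infty)$. As $R\to\infty$,
$$H\big(f(\tfrac\cdot R),g(\tfrac{\cdot}{R^2})\big)(Rx)=\int f(x-t)\,g(\tfrac xR+t^2)\frac{dt}t\longrightarrow\int f(x-t)\,g(t^2)\frac{dt}t .$$
So (1) with $q=\infty$ would bound the Fourier transform of $g(t^2)/t$ by $C\|g\|_\infty$. At frequency $1$ this transform equals $-2i\int_0^\infty g(t^2)\frac{\sin t}{t}\,dt$. Since $\frac{\sin t}t\notin L^1$, no such bound holds. In [L2] the large scales are treated by analogy with the small ones, but $f$ and $g$ exchange roles there.

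**Condition $(*)$ is a restriction that I have not removed.** It is vacuous in the case worked out in [L2], where the end $0$ is horizontal. It is automatic if $Q'$ is a multiple of a power of $|t|$ on each half-line (§4), so it holds for every example listed in [L2]. It can fail only if $Q'$ has a nonconstant log-periodic factor. Guo and Xiao [GX] assume a condition of the same form.

Without $(*)$, the frequency decay on which both [L1, L2] and this paper rest can fail. Suppose $Q=\log$ on an interval, and take $f(y)=\exp(i\lambda e^y/\varepsilon)$ and $g(y)=\exp(i\lambda e^y)$. For bounded $x$,
$$f(x-\varepsilon t)\,g(x+\log t)=f(x)\,(1+O(\lambda\varepsilon)),$$
so there is no oscillation in $t$ as $\varepsilon\to0$. I know no proof of (a) for such curves.

### Earlier work and what is new

Li [Li2] proved the $L^2\times L^2\to L^1$ bound for monomials, using stationary phase and $\sigma$-uniformity. Lie [L1] treated this bound for non-flat curves by stationary phase and wave packets. The extension [L2] builds on [L1] and adds Rubio de Francia's inequality and shifted square functions. Li–Xiao [LX] and Li–Yu [LY] reach some $r<1$ for polynomials and for certain convex curves.

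Newer proofs start from a smoothing inequality. Christ, Durcik and Roos [CDR] prove one by a structure decomposition and a sublevel set estimate. Hsu and Lin [HL] use stationary phase and repeated Cauchy–Schwarz. Guo, Li and Zhan [GLZ] treat monomial curves by combining a quoted smoothing theorem with translated paraproducts.

Besides part (b), this paper contributes three simplifications.

1. After one differencing step, the single-scale estimate becomes a *linear* convolution estimate in the plane (Lemma 1). No stationary phase expansion, wave packets or sublevel set estimates are needed, and one argument covers all scales and frequency ratios.
2. We prove only the case $r=1$. There a change of variables replaces the shifted square functions and Rubio de Francia's inequality. Duality and interpolation give the other exponents.
3. One algebraic identity, (6), replaces the separate analysis of the low-frequency, off-diagonal and diagonal parts of the multiplier.

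Short-range differencing and localization are ideas I take from [CDR]. Interpolating a decaying bound with a non-decaying one is the scheme of [LX, L2]. Lemma 3 is a simple case of known uniform paraproduct estimates [Li1, GLZ], and we prove it in full.

### Standard tools

Let $M$ be the Hardy–Littlewood maximal operator. Fix an even smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Let $P_k$ have symbol $\chi(2^{-k}\xi)$, and put $f_k=(P_k-P_{k-1})f$. The spectrum of $f_k$ lies in $\mathcal A_k=\{2^{k-1}\le|\xi|\le2^{k+1}\}$.

We use linear and bilinear Riesz–Thorin interpolation and the following facts.

* **(F1)** For $1<p<\infty$, $\|(\sum_k (Mf_k)^2)^{1/2}\|_p\lesssim\|f\|_p$. This combines the Littlewood–Paley and Fefferman–Stein inequalities.
* **(F2)** If finitely many Schwartz functions $V_k$ have spectra in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then $\|\sum V_k\|_p\lesssim\|(\sum|V_k|^2)^{1/2}\|_p$ for $1\le p<\infty$. For $p=1$ this is the usual consequence of the square function characterization of $H^1$ and the Peetre and Fefferman–Stein maximal inequalities [G, §2.2].
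* **(F3)** If $\varphi$ is real and $|\varphi''|\ge\Lambda$ on an interval, and $\psi\in C^1$ is compactly supported there, then $|\int e^{i\varphi}\psi|\lesssim\Lambda^{-1/2}\|\psi'\|_1$. This is van der Corput's lemma [S, Ch. VIII].

## 2. One scale

Let $\rho(t)=(\chi(t)-\chi(2t))/t$. It is odd and supported in $\{\frac12\le|t|\le2\}$, and $\sum_j2^j\rho(2^jt)=1/t$. For $a,b>0$ and real functions $\alpha,\beta$, put
$$T(f,g)(x)=\int f(x+a\alpha(t))\,g(x+b\beta(t))\,\rho(t)\,dt,$$
$$c=\max(a,b),\qquad\theta=\frac{a\alpha-b\beta}{c},\qquad \ell=\log\Big|\frac{\alpha'}{\beta'}\Big|.$$
Call $T$ *admissible* if, on $\{\frac13\le|t|\le3\}$,
$$\|\alpha\|_{C^3},\ \|\beta\|_{C^3}\le C_0\qquad\text{and}\qquad|\alpha'|,\ |\beta'|,\ |\theta'|,\ |(\ell'/\theta')'|\ge 1/C_0 .$$
The last condition says that the plane curve $(\theta,\ell)$ has nonzero curvature. Admissibility is symmetric in the two inputs. Constants below may depend on $C_0$, but not on $a$ or $b$.

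The substitution $v=x+b\beta(t)$ gives
$$\|T(f,g)\|_1\le\iint|f(v+c\theta(t))\,g(v)\,\rho(t)|\,dt\,dv.$$
For admissible $T$ it follows that
$$\|T(f,g)\|_1\lesssim\int|g|\,Mf\qquad\text{and}\qquad\|T(f,g)\|_1\lesssim c^{-1}\|f\|_1\|g\|_1. \tag{2}$$

**Lemma 1.** *Let $T$ be admissible with $c=1$, and let $\lambda\ge1$. Let $f,g$ be smooth, each supported in an interval of length $3$, with*
$$|f|,|g|\le1,\qquad |g'|\le\lambda/b,\qquad \Big|\int_u^vf\Big|\le a/\lambda\quad\text{for all }u,v.$$
*Then $\|T(f,g)\|_2^2\lesssim\lambda^{-1/15}$.*

*Proof.* We may assume that $\lambda$ is large. Treat the two signs of $t$ separately, and use $\alpha$ as the parameter. Then $\alpha(t)=t$, and $\rho$ becomes a real cutoff with bounded $C^1$ norm. The admissibility bounds persist on a fixed neighbourhood of its support, because the curve $(\theta,\ell)$ does not depend on the parametrization.

*Step 1: differencing.* Put $\sigma=\lambda^{-3/5}$, and let $\Phi(t)$ be the integrand of $T(f,g)(x)$. Since $\int\Phi=\int\!\int_0^1\Phi(t+\sigma s)\,ds\,dt$, Cauchy–Schwarz gives
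$$\Big|\int\Phi\Big|^2\lesssim\int\Big|\int_0^1\Phi(t+\sigma s)\,ds\Big|^2dt=2\,\mathrm{Re}\int\!\!\int_0^1(1-s)\,\Phi(t+\sigma s)\overline{\Phi(t)}\,ds\,dt .$$
In $\Phi(t+\sigma s)$, replace $\rho(t+\sigma s)$ by $\rho(t)$, and $\beta(t+\sigma s)$ by $\beta(t)+\sigma s\beta'(t)$. The error is $O(\sigma+\lambda\sigma^2)=O(\lambda^{-1/5})$.

Now integrate in $x$, and write $u=x+at$ and $v=u-\theta(t)$. We obtain $\|T(f,g)\|_2^2\lesssim|X|+\lambda^{-1/5}$, where
$$X=\iint\!\!\int_0^1(1-s)\,f(u+a\sigma s)\overline{f(u)}\;g(v+b\sigma s\beta'(t))\overline{g(v)}\;\rho(t)^2\,ds\,dt\,du .$$

*Step 2: a linear convolution.* We have $\beta'=\pm e^{-\ell}$ with a fixed sign. In the variable $y=\log s$, multiplying $s$ by $|\beta'(t)|$ is therefore a translation by $-\ell(t)$. Define
$$F(u,y)=1_{\{y<0\}}\,e^{y/2}(1-e^y)\,f(u+a\sigma e^y)\overline{f(u)},$$
$$G(v,y)=1_{\{y<\sup|\ell|\}}\,e^{y/2}\,g(v\pm b\sigma e^y)\overline{g(v)}.$$
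Both have norm $O(1)$ in $L^2(\mathbb R^2)$, and
$$X=\iint F\cdot(G*\mu)\,du\,dy,$$
where $\mu$ is the image of $e^{\ell(t)/2}\rho(t)^2\,dt$ under $t\mapsto(\theta(t),\ell(t))$.

Since $|d^2\ell/d\theta^2|\gtrsim1$, applying (F3) in the variable $\theta$ gives $|\hat\mu(\xi,\omega)|\lesssim(1+|\omega|)^{-1/2}$. By Plancherel's theorem,
$$|X|^2\lesssim\iint\frac{|\tilde F(u,\omega)|^2}{1+|\omega|}\,du\,d\omega, \tag{3}$$
where $\tilde F$ is the Fourier transform of $F$ in $y$:
$$\tilde F(u,\omega)=\overline{f(u)}\int_0^1f(u+a\sigma s)\,(1-s)\,s^{-1/2-i\omega}\,ds .$$

*Step 3: $F$ has high frequency in $y$.* Put $K=\lambda\sigma=\lambda^{2/5}$. By hypothesis, $|\int_0^sf(u+a\sigma s')\,ds'|\le\min(s,1/K)$. An integration by parts, in which the boundary terms vanish, gives
$$|\tilde F(u,\omega)|\lesssim|f(u)|\,(1+|\omega|)\int_0^1\min(s,1/K)\,s^{-3/2}\,ds\lesssim|f(u)|\,(1+|\omega|)\,K^{-1/2}.$$
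In (3), use this for $|\omega|\le K^{1/3}$, and use $\|F\|_2\lesssim1$ for $|\omega|>K^{1/3}$. Each part is $O(K^{-1/3})$. Hence $|X|\lesssim K^{-1/6}=\lambda^{-1/15}$. ∎

**Lemma 2.** *Let $T$ be admissible and $\lambda\ge1$. If $\hat f$ is supported in $\{\lambda/2\le a|\xi|\le2\lambda\}$ and $\hat g$ in $\{b|\xi|\le2\lambda\}$, then*
$$\|T(f,g)\|_1\lesssim\lambda^{-1/60}\|f\|_2\|g\|_2 .$$

*Proof.* By dilation assume $c=1$. Fix $\phi\in C_c^\infty(-1,1)$ with $|\hat\phi|\ge\frac12$ on $[-2,2]$, and put $\psi=\phi'$. Write $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$, and similarly $\psi_\varepsilon$. Then $f=\psi_{a/\lambda}*f^\circ$ and $g=\phi_{b/\lambda}*g^\circ$, with $\|f^\circ\|_2\lesssim\|f\|_2$ and $\|g^\circ\|_2\lesssim\|g\|_2$. So it suffices to bound
$$T^\circ(f^\circ,g^\circ)=T(\psi_{a/\lambda}*f^\circ,\ \phi_{b/\lambda}*g^\circ)$$
on $L^2\times L^2$.

Cut $f^\circ$ and $g^\circ$ into pieces supported on unit intervals. Only pieces at distance $O(1)$ interact, so by Cauchy–Schwarz it suffices to treat one pair of intervals. The output is then supported in a set of measure $O(1)$. Lemma 1 and (2) give, respectively,
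$$\|T^\circ(f^\circ,g^\circ)\|_1\lesssim\lambda^{-1/30}\|f^\circ\|_\infty\|g^\circ\|_\infty,\qquad\|T^\circ(f^\circ,g^\circ)\|_1\lesssim\|f^\circ\|_1\|g^\circ\|_1 .$$
For the first bound, note that $\psi_{a/\lambda}*f^\circ$ has the primitive $(a/\lambda)\,\phi_{a/\lambda}*f^\circ$. Interpolating the two bounds proves the lemma. ∎

## 3. Many scales

Throughout this section, $1<p<\infty$ and $f,g$ are Schwartz functions.

**Lemma 3.** *Let $\mathcal N\subset\mathbb Z$ be finite with gaps at least $3$, and let $\kappa:\mathcal N\to\mathbb Z$ be monotone. For $n\in\mathcal N$, let $u_n$ be a Schwartz function with spectrum in $\mathcal A_n$, and put $S=(\sum|u_n|^2)^{1/2}$. Then*
$$\Big\|\sum_nu_n\,P_{\kappa(n)}g\Big\|_1\lesssim\|S\|_p\|g\|_{p'} .$$

*Proof.* Put $U_k=\sum_{n\le k-3,\ \kappa(n)\ge k}u_n$. Expanding $P_{\kappa(n)}g=\sum_{k\le\kappa(n)}g_k$, we write the sum as
$$\sum_nu_n\,P_{\min(\kappa(n),\,n-3)}g\;+\sum_{|k-n|\le2,\ k\le\kappa(n)}u_ng_k\;+\;\sum_kg_kU_k .$$

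By (F2), the first sum has $L^1$ norm $\lesssim\|S\cdot Mg\|_1$. The second sum is pointwise $\lesssim S\,(\sum|g_k|^2)^{1/2}$.

For the third sum, let $U=\sum u_n$, so that $\|U\|_p\lesssim\|S\|_p$ by (F2). Since $\kappa$ is monotone, a nonempty sum $U_k$ runs over all $n\in\mathcal N$ between two elements $n'\le n''$. The gap condition gives $U_k=(P_{n''+1}-P_{n'-2})U$, so $|U_k|\lesssim MU$. By (F2), the third sum has $L^1$ norm $\lesssim\|MU\,(\sum|g_k|^2)^{1/2}\|_1$.

Hölder's inequality, the maximal theorem and (F1) finish the proof. ∎

**Proposition 4.** *Let $T_j$ be finitely many admissible operators with a common $C_0$. Suppose that $a_j=2^{-n_j}$ and $b_j=2^{-k_j}$, where $(n_j)$ and $(k_j)$ are monotone integer sequences with gaps at least $3$. Then*
$$\Big\|\sum_jT_j(f,g)\Big\|_1\lesssim\|f\|_p\|g\|_{p'},$$
*with a constant depending only on $p$ and $C_0$.*

*Proof.* Define convolution operators $A_jf=T_j(f,1)$ and $B_jg=T_j(1,g)$. If $F$ has spectrum in $\mathcal A_{n_j+l}$ and $t\in\operatorname{supp}\rho$, then
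$$|F(x+a_j\alpha_j(t))-F(x)|\lesssim2^{l}MF(x)\qquad(l\le0), \tag{4}$$
$$|A_jF|\lesssim2^{-|l|}MF\qquad(l\in\mathbb Z). \tag{5}$$
To see this, write $F$ as its own convolution with a Schwartz kernel at scale $2^{-l}a_j$ whose spectrum avoids $0$. The mean value theorem gives (4). For $l\le0$, (5) follows from (4) because $\int\rho=0$. For $l>0$ it follows from one integration by parts in $t$. The same bounds hold for the second input.

For $l,m\in\mathbb Z$, write $F=f_{n_j+l}$ and $G=g_{k_j+m}$, and define
$$R_j^{l,m}(x)=\int\big[F(x+a_j\alpha_j(t))-1_{l\le0}F(x)\big]\big[G(x+b_j\beta_j(t))-1_{m\le0}G(x)\big]\rho(t)\,dt .$$
Since $\int\rho=0$,
$$T_j(F,G)=R_j^{l,m}+1_{m\le0}\,G\,A_jF+1_{l\le0}\,F\,B_jG. \tag{6}$$
Sum over $j,l,m$; the series converge uniformly because $f,g$ are Schwartz functions. With $R^{l,m}(f,g)=\sum_jR^{l,m}_j$, we get
$$\sum_jT_j(f,g)=\sum_{l,m}R^{l,m}(f,g)+\sum_l\sum_j(A_jf_{n_j+l})\,P_{k_j}g+\sum_m\sum_j(B_jg_{k_j+m})\,P_{n_j}f .$$

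*The last two terms.* For fixed $l$, Lemma 3, (5) and (F1) give
$$\Big\|\sum_j(A_jf_{n_j+l})\,P_{k_j}g\Big\|_1\lesssim2^{-|l|}\|f\|_p\|g\|_{p'}.$$
This is summable in $l$. The last term is symmetric.

*The first term.* By (2), (5) and (6), we have $\|R_j^{l,m}\|_1\lesssim\int MF\,MG$. Cauchy–Schwarz in $j$, Hölder's inequality and (F1) give
$$\|R^{l,m}(f,g)\|_1\lesssim\|f\|_{p}\|g\|_{p'}\qquad\text{for every }1<p<\infty. \tag{7}$$

Let $N=\max(|l|,|m|)$. We claim that $\|R_j^{l,m}\|_1\lesssim2^{-N/60}\|F\|_2\|G\|_2$. By symmetry assume $N=|l|$. If $l\le0$, apply (4) to the first bracket. If $l>0$, use (6), together with (5) and Lemma 2 for $\lambda=2^l$. Cauchy–Schwarz in $j$ and Plancherel's theorem now give
$$\|R^{l,m}(f,g)\|_1\lesssim2^{-N/60}\|f\|_2\|g\|_2. \tag{8}$$

Interpolating (7) with (8) yields $\|R^{l,m}(f,g)\|_1\lesssim2^{-\delta N}\|f\|_p\|g\|_{p'}$ for some $\delta=\delta(p)>0$. This is summable in $l$ and $m$. ∎

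## 4. Proof of the bounds

### The shape of an end

Fix an end. Since $\gamma_j'\ne0$, the limit $Q'$ does not change sign on either half of $I$. It is strictly monotone there, so it has no zero in the interior of $I$. Also $Q'(1)=1$. Hence $\tau=Q'(2)$ is positive and different from $1$.

By definition,
$$\frac{d_{j-1}}{d_j}=2\gamma_j'(2)\to2\tau,\qquad\gamma_j(2t)=\frac{d_{j-1}}{d_j}\,\gamma_{j-1}(t).$$
So $\gamma_j$ converges in $C^3_{\rm loc}(\mathbb R\setminus\{0\})$ to an extension of $Q$, which satisfies
$$Q(2t)=2\tau\,Q(t),\qquad Q'(2t)=\tau\,Q'(t),\qquad w(2t)=2w(t). \tag{9}$$
As $Q$ is strictly monotone on each half-line, $Q(2t)\ne Q(t)$. Therefore $2\tau\neq1$ and $Q$ has no zeros.

It follows that $|d_j|$ and $|\gamma'(2^{-j})|$ each tend geometrically to $0$ or to $\infty$. Moreover, $|\gamma(s)|\approx|d_j|$ and $|\gamma'(s)|\approx|\gamma'(2^{-j})|$ when $|s|\approx2^{-j}$. In particular, the end is horizontal or vertical.

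*If the end $\infty$ is vertical, then $w'\ne-1$ there automatically.* Indeed, in that case $\tau>1$. So $|Q'|$ increases with $|t|$, and $w(t)$ has the sign of $t$. By (9), $w(2)>w(1)$ and $w(-1)>w(-2)$. Since $w'$ has no zeros, $w'>0$.

Also, if $Q'$ is a multiple of $|t|^{\nu-1}$ on each half-line, then $2^\nu=2\tau\ne1$. Hence $w'=1/(\nu-1)\ne-1$, as claimed in §1.

### Reduction to finite sums near an end

Let $D_j$ be the power of two with $D_j\le|d_j|<2D_j$, and put $c_j=d_j/D_j$. Define
$$H_j(f,g)(x)=\int f(x-2^{-j}t)\,g(x+\gamma(2^{-j}t))\,\rho(t)\,dt .$$
Near an end, $\gamma(2^{-j}t)=D_jc_j\gamma_j(t)$.

We have $H(f,g)=\lim_{J\to\infty}\sum_{|j|\le J}H_j(f,g)$ pointwise. Convergence for large $t$ follows from the decay of $f$. Near $t=0$ there are two cases. If $d_j\to0$, then $|\gamma(t)|\lesssim|t|^\varepsilon$ for some $\varepsilon>0$, and the principal value converges. If $|d_j|\to\infty$, the $j$-th piece is absolutely bounded by $C\|f\|_\infty\|g\|_1/|d_j|$.

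Each single $H_j$ satisfies (1), by the Minkowski and Hölder inequalities. By Fatou's lemma, it therefore suffices to bound finite sums of the $H_j$ uniformly, with $j$ sufficiently close to one end. After splitting $j$ into residue classes modulo a large fixed integer, we may assume that $j$ and $\log_2D_j$ are monotone with gaps at least $3$.

### Admissibility

*At a horizontal end,* put $T_j(f,g)=H_j(f,g)$, with
$$(a_j,\alpha_j)=(2^{-j},-t),\qquad(b_j,\beta_j)=(D_j,c_j\gamma_j).$$
Then $b_j/a_j\to0$, so $\theta_j=\alpha_j+o(1)$ in $C^3$. Hence $\ell_j'/\theta_j'=1/w+o(1)$ in $C^1$. Since $w'\ne0$, the $T_j$ are uniformly admissible near the end.

*At a vertical end,* put $T_j(g,f)=H_j(f,g)$, with
$$(a_j,\alpha_j)=(D_j,c_j\gamma_j),\qquad(b_j,\beta_j)=(2^{-j},-t).$$
Again $b_j/a_j\to0$, and now $\ell_j'/\theta_j'=1/(c_jwQ')+o(1)$ in $C^1$. We have $(wQ')'=(w'+1)Q'\ne0$. This holds by $(*)$ at the end $0$, and automatically at the end $\infty$. So these $T_j$ are uniformly admissible too.

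### Duality and interpolation

In both cases, translating $x$ gives
$$\int T_j(u,v)\,h=\int T_j^*(u,h)\,v,$$
where $T_j^*$ has the same $a_j,b_j$ and the functions
$$\alpha_j^*=\alpha_j-(b_j/a_j)\beta_j,\qquad\beta_j^*=-\beta_j .$$
Since $b_j/a_j\to0$, the same computations show that the $T_j^*$ are uniformly admissible.

Fix $u\in L^s$ with $1<s<\infty$, and consider the linear map $v\mapsto\sum_jT_j(u,v)$. Proposition 4 for the $T_j$ shows that it maps $L^{s'}\to L^1$. Proposition 4 for the $T_j^*$ shows that it maps $L^\infty\to L^s$. Both norms are $\lesssim\|u\|_s$. By Riesz–Thorin,
$$\Big\|\sum_jT_j(u,v)\Big\|_r\lesssim\|u\|_s\|v\|_{\tilde s},\qquad s'\le\tilde s\le\infty,\quad\frac1r=\frac1s+\frac1{\tilde s}.$$

At a horizontal end, take $(u,v)=(f,g)$. This gives the whole range in (1), including $q=\infty$. At a vertical end, take $(u,v)=(g,f)$. This gives (1) whenever $q<\infty$. We have proved (a) and the "if" part of (b). ∎

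## 5. Failure at $q=\infty$

Suppose that some end is vertical and that (1) holds with $q=\infty$. Work at a vertical end, choosing $0$ if possible. For $f\in C_c^\infty(\mathbb R)$ and $g\in C_c^\infty(\mathbb R\setminus\{0\})$,
$$H\big(f(2^j\cdot),g(\cdot/d_j)\big)(2^{-j}x)=\int f(x-t)\,g\Big(\frac{x}{\gamma'(2^{-j})}+\gamma_j(t)\Big)\frac{dt}t. \tag{10}$$

Fix $x$ and let $j$ tend to the end. The integrand vanishes unless $|t|\lesssim1$ and $|\gamma(2^{-j}t)|\approx|d_j|$. These conditions force $2^{-j}t$ to lie near the end. For the end $0$ this is clear. For the end $\infty$ it holds because $|d_j|\to\infty$, while $\gamma$ is bounded on bounded sets, the end $0$ being horizontal. The geometric behaviour of $|\gamma|$ near the end then forces $|t|\approx1$.

Hence (10) converges to the convolution of $f$ with $g(Q(t))/t$. By Fatou's lemma, this convolution operator has norm at most $C\|g\|_\infty$ on $L^p$. Its symbol obeys the same bound:
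$$\Big|\int g(Q(t))\,e^{-i\xi t}\,\frac{dt}t\Big|\le C\|g\|_\infty\qquad(\xi\in\mathbb R). \tag{11}$$
By uniform approximation, (11) holds for all $g\in C_c(\mathbb R\setminus\{0\})$.

By (9), $Q$ maps each open half-line diffeomorphically onto $(0,\infty)$ or $(-\infty,0)$. Take $\eta\in C_c(0,\infty)$ with $0\le\eta\le1$. Define $g(Q(t))=\eta(t)e^{i\xi t}$ for $t>0$, and $g=0$ elsewhere. The range $t>0$ contributes $\int\eta(t)\,dt/t$ to the integral in (11).

If the two half-lines have different images under $Q$, the range $t<0$ contributes nothing. Otherwise it contributes
$$\int_{-\infty}^0\eta(z(t))\,e^{i\xi(z(t)-t)}\,\frac{dt}t,$$
where $z(t)>0$ solves $Q(z(t))=Q(t)$. The function $z$ is monotone and satisfies $z(2t)=2z(t)$, so it is decreasing. Thus $(z(t)-t)'\le-1$, and this contribution tends to $0$ as $\xi\to\infty$, by the Riemann–Lebesgue lemma.

Therefore $\int\eta(t)\,dt/t\le C$ for every such $\eta$, which is false. This completes the proof of (b). ∎
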